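\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[round,authoryear]{natbib}
\usepackage{sectsty}
\sectionfont{\centering\normalfont\scshape}
\subsectionfont{\centering\normalfont}

\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{prop}{{\sc Proposition}}
\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{defn}{{\sc Definition}}
\newtheorem{example}{Example}
\newtheorem{remark}{{\sc Remark}}
\newenvironment{proof}{\noindent{\bf\sl Proof\/}:\enspace}{\hfill$\blacksquare$\vspace{12pt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\supp}{\operatorname{supp}}

\title{{\Large\bf Selling many units: the size of optimal menus}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monopolist offers identical units to a buyer who privately knows her value per unit and the number of units she needs. We determine how large a revenue-maximizing menu has to be. With finitely many demand levels, a {\it countable} menu always suffices. Already with two demand levels, every optimal menu can be {\it infinite}. We also study menus that lose at most $\varepsilon$ in revenue. Two demand levels require $\Theta(\log(1/\varepsilon))$ options in the worst case. Three or more require polynomially many: at least of order $\varepsilon^{-1/3}$, and at most of order $\sqrt{\log(1/\varepsilon)/\varepsilon}$.
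\end{abstract}

\section{Introduction}

Many goods are sold by the unit to customers who need only so many of them. A firm buys software licences for its staff and has no use for spare ones. Cloud servers, advertising slots and freight capacity are bought in a similar way. The seller typically knows neither what a unit is worth to a customer nor how many units she needs, and so offers a menu. How long must that menu be?

We study this question in the multi-unit pricing model of \citet{DHP}. The buyer has a private {\it value} $v$ and a private {\it demand} $d$, and $x$ units are worth $v\min\{x,d\}$ to her. If the demand is known, one price is optimal \citep{Myerson,RZ}. If it is private and marginal revenue is decreasing, one price for each demand level is optimal. For general distributions the seller gains from lotteries, and \citet{DGSSW} show that with three demand levels no single number bounds the size of optimal menus. To our knowledge, it has remained open whether a finite optimal menu always exists, whether uncountably many options are ever needed, and what happens with two demand levels.

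We answer all three questions. A countable optimal menu always exists, and there are distributions with two demand levels for which no finite menu is optimal. We then ask how many options are needed to come within $\varepsilon$ of the optimal revenue. With two demand levels the answer is of order $\log(1/\varepsilon)$. With three or more it is polynomial in $1/\varepsilon$. In the latter case we do not identify the exponent, but we show that it lies between $1/3$ and $1/2$.

The results rest on the form of the incentive constraints. Once the demand is fixed, the buyer faces a one-dimensional problem. Adjacent demand levels are linked by two constraints, because a buyer can either understate or overstate her demand. These two constraints can bind alternately along an infinite sequence of types, and each alternation forces a new lottery. On the other hand, both constraints compare types that obtain the {\it same utility}. This lets us perturb a mechanism within a narrow band of utility levels, which rules out uncountable menus.

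\subsection{Related Literature}

\citet{HN} propose menu size as a measure of the complexity of a mechanism. With two additive goods the optimal menu can be uncountable \citep{DDT}, and \citet{LNP} show that infinite menus are generic in a multidimensional model of price discrimination. \citet{BGN} and \citet{Gon} study the menu size needed for approximate optimality with additive goods.

Our model belongs to a class that lies between one- and two-dimensional screening. In the FedEx problem of \citet{FGKK}, the second coordinate of the type is a deadline. With $m$ deadlines, $2^m-1$ options always suffice. \citet{SSW} show that this bound is tight and that far shorter menus are nearly optimal. Finite menus also suffice when the second coordinate is a budget with finitely many possible values \citep{DW}. In those models, incentive constraints across the second coordinate matter in one direction only. Our Theorem \ref{th:exact} shows that finiteness fails once they matter in both.

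The closest paper is \citet{DGSSW}. For a single-minded buyer and three items, they prove that optimal menus are finite but of unbounded size, and they carry the lower bound over to multi-unit pricing with three demand levels. We borrow two ideas from them. One is to choose the dual multipliers first and then find a distribution that fits them. The other, used for three demand levels, is to let the middle demand be tempted by both of its neighbors in turn. Our multipliers are flows in the sense of \citet{CDW}.

The reduction to mechanisms that allocate either the reported demand or nothing is due to \citet{DHP}. We state the resulting constraints in the `vertical' and `diagonal' form that \citet{MP} give for a buyer of complementary goods. Our use of extreme points follows \citet{MV} and \citet{KMS}.

\section{The model}

A seller can supply any number of identical units at no cost. There is one buyer, whose type is a pair $(v,d)\in[0,1]\times D$. The set $D=\{d_1<\dots<d_m\}$ of demand levels consists of positive integers. An {\it outcome} is a pair $(X,t)$, where $X$ is a lottery over $\{0,1,\dots,d_m\}$ and $t\in\mathbb R$ is an expected payment. It gives type $(v,d)$ the utility
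\[
v\,\E\min\{X,d\}-t .
\]
The {\it null} outcome gives no units and charges nothing.

The type is drawn from a Borel probability measure $G$ on $[0,1]\times D$, on which we place no restriction. For $t\in[0,1]$ we write
\[
R_j(t):=t\cdot G\{(v,d): v\ge t,\ d=d_j\},
\]
and for $j<m$ we write $\lambda_j:=d_j/d_{j+1}<1$. Constants hidden in $O$, $\Omega$ and $\Theta$ depend only on $D$.

\section{Optimal Mechanism}

A mechanism measurably assigns an outcome $(X(v,d),p(v,d))$ to every type.

\begin{defn}
A mechanism is {\bf incentive compatible (IC)} if no type strictly prefers the outcome of another type to her own. It is {\bf individually rational (IR)} if every type has nonnegative utility.\footnote{One could impose these conditions only on the support of $G$. The other types can then be left to choose from the closure of the set of outcomes together with the null outcome. This changes neither the revenue nor the size of a finite menu.}
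\end{defn}

The revenue of a mechanism is $\int p\,dG$. Let $\OPT$ be the supremum of revenue over IC and IR mechanisms. The {\it loss} of such a mechanism is $\OPT$ minus its revenue, and the mechanism is {\bf optimal} if its loss is zero.

\begin{defn}
The {\bf menu} of a mechanism is the set of non-null outcomes that it assigns. For $\varepsilon>0$, $C_D(\varepsilon)$ is the least $K$ such that, for every $G$, some IC and IR mechanism has loss at most $\varepsilon$ and a menu of size at most $K$.
\end{defn}

\noindent{\bf Notation.} We write $q_j(v):=\E\min\{X(v,d_j),d_j\}$ for the expected number of units that type $(v,d_j)$ receives and uses. Types with the same demand and different positive values of $q_j$ receive different elements of the menu.

\subsection{Simple Mechanisms}

The following mechanisms post a random per-unit price for each demand level.

\begin{defn}
Let $\mu_1,\dots,\mu_m$ be probability measures on $[0,1]$. The associated {\sc random price} mechanism gives type $(v,d_j)$ exactly $d_j$ units with probability $\mu_j([0,v])$ and nothing otherwise. It charges her $d_j\int_{[0,v]}t\,d\mu_j(t)$.
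\end{defn}

The buyer's utility and the seller's revenue in this mechanism are
\begin{equation}\label{eq:u}
u_j(v)=d_j\int (v-t)^+\,d\mu_j(t),\qquad \Pi(u):=\sum_{j}d_j\int R_j\,d\mu_j .
\end{equation}
We call the points of $\supp\mu_j$ the {\it prices} of $u_j$. The outcome of type $(v,d_j)$ depends only on $j$ and on the largest price of $u_j$ not exceeding $v$. It is null if there is no such price. The menu is therefore no larger than the total number of prices.

\subsection{Main Results}

Our first result identifies the cardinality that optimal menus require.

\begin{theorem}\label{th:exact}
Let $m\ge2$.
\begin{enumerate}
\item[(a)] For every $G$, some optimal mechanism has a countable menu.
\item[(b)] There is a $G$, concentrated on the demand levels $d_1$ and $d_2$, for which every optimal mechanism has an infinite menu.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:one}\normalfont
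Let $D=\{1,2\}$. The construction in Section \ref{sec:infinite}, with $\eta_n=2^{-n}$, gives a distribution on a sequence of types whose demands alternate. The first five types are as follows.
\[
\begin{array}{l|ccccc}
\text{value} & 1 & 1/4 & 1/6 & 1/15 & 8/135\\
\text{demand} & 1 & 2 & 1 & 2 & 1\\
\text{probability of being served} & 1 & 1 & 2/3 & 1/6 & 1/18
\end{array}
\]
The last row describes an optimal mechanism. Each type is indifferent between her own outcome and those of the next two types. These indifferences fix all the probabilities, and none of them is zero.
\end{example}

The probabilities in Example \ref{ex:one} fall quickly, which suggests that most of the menu contributes little. With two demand levels this is always so.

\begin{theorem}\label{th:two}
If $m=2$, then $C_D(\varepsilon)=\Theta(\log(1/\varepsilon))$ as $\varepsilon\to0$. Moreover, for every $G$, some IC and IR mechanism with a menu of size $O(\log(1/\varepsilon))$ earns at least $(1-\varepsilon)\OPT$.
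\end{theorem}

A third demand level makes the required menu exponentially longer.

\begin{theorem}\label{th:three}
If $m\ge3$, then as $\varepsilon\to0$,
\[
C_D(\varepsilon)=\Omega\big(\varepsilon^{-1/3}\big)\qquad\text{and}\qquad
C_D(\varepsilon)=O\Big(\sqrt{\log(1/\varepsilon)/\varepsilon}\Big).
\]
\end{theorem}

\begin{remark}\normalfont
All the lower bounds hold for arbitrary lotteries over quantities, and not only for {\sc random price} mechanisms. Since $\OPT\le d_m$, the lower bounds in Theorems \ref{th:two} and \ref{th:three} also hold for earning a $1-\varepsilon$ fraction of $\OPT$.
\end{remark}

\subsection{Optimal Program}

We now rewrite the seller's problem in terms of utility functions and prove the theorems. Proofs not given here are in Appendix \ref{app}.

\subsubsection{Characterization of IC Mechanisms}

\begin{defn}
A {\bf profile} is a list $u=(u_1,\dots,u_m)$ of convex functions on $[0,1]$ such that $u_j(0)=0$, the slopes of $u_j$ lie in $[0,d_j]$, and for all $j<m$ and all $v$,
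\begin{align}
u_j(v)&\le u_{j+1}(v),\tag{V}\\
u_{j+1}(\lambda_jv)&\le u_j(v).\tag{D}
\end{align}
\end{defn}

The vertical constraint (V) deters understating the demand, and the diagonal constraint (D) deters overstating it. We always extend $u_j$ to $[1,\infty)$ with slope $d_j$. Both constraints then hold for all $v\ge0$. Each $u_j$ has the form \eqref{eq:u} for a unique probability measure $\mu_j$ on $[0,1]$, given by $\mu_j([0,v])=u_j'(v+)/d_j$.

\begin{prop}\label{prop:ic}
\begin{enumerate}
\item[(a)] In an IC and IR mechanism, all types with value $0$ have the same utility. Subtracting it from the utility of every type gives a profile $u$. Moreover, $q_j(v)$ is a subgradient of $u_j$ at $v$, and $p(v,d_j)\le vq_j(v)-u_j(v)$.
\item[(b)] For every profile $u$, the associated {\sc random price} mechanism is IC and IR. It has $q_j(v)=u_j'(v+)$ and $p(v,d_j)=vq_j(v)-u_j(v)$.
\end{enumerate}
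\end{prop}

The right derivative is the largest subgradient, so the seller's problem is the following.
\begin{center}{\bf Optimal Program}\end{center}
\[
\max_{\mu_1,\dots,\mu_m}\ \sum_jd_j\int R_j\,d\mu_j\qquad\text{subject to (V) and (D).}
\]
The feasible set is convex and weakly compact. The objective is affine, and it is upper semicontinuous because each $R_j$ is. By Bauer's maximum principle \citep{AB}, such a function attains its maximum at an extreme point. Hence {\it some extreme profile is optimal}.

For a utility {\it level} $L>0$, let $\varphi_j(L)$ be the unique $v$ with $u_j(v)=L$. The function $\varphi_j$ is increasing and concave, and the constraints become
\[
\lambda_j\varphi_j(L)\le\varphi_{j+1}(L)\le\varphi_j(L).
\]
We say that (V) {\it binds at level $L$} if the second inequality is an equality, and that (D) binds if the first is. For a given pair $j,j+1$, at most one of the two binds at any level. The level of a price $t$ of $u_j$ is $u_j(t)$, which is positive except for the smallest price.

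\begin{defn}
Let $I\subset(0,\infty)$ be an open interval of levels. A {\bf block} on $I$ is a set $J$ of consecutive indices, together with a choice of (V) or (D) for each adjacent pair in $J$, such that no other constraint involving an index in $J$ binds at a level in $I$.
\end{defn}

Given a block, pick scale factors $c_j>0$ with $c_{j+1}=c_j$ where (V) is chosen and $c_{j+1}=\lambda_jc_j$ where (D) is chosen. Put $g_j(v):=u_j(c_jv)$. A chosen constraint then reads $g_j\le g_{j+1}$ or $g_{j+1}\le g_j$, and it binds where the two functions touch at a positive level. A {\it tangent} of $g_j$ at $v$ is an affine function that lies below $g_j$ and equals it at $v$.

\begin{lemma}\label{lem:block}
Let $J$ be a block on $I$. Suppose that at each of four points $v_0<v_1<v_2<v_3$, the functions $g_j$, $j\in J$, have a common tangent and a common value lying in $I$. Suppose also that one of these functions is affine on none of the three intervals $[v_{r-1},v_r]$. Then $u$ is not extreme.
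\end{lemma}

We also use a simple operation, which raises every payment by $\delta$ and lets buyers opt out.

\begin{lemma}\label{lem:cut}
Let $u$ be a profile and $\delta\ge0$. The functions $\hat u_j=(u_j-\delta)^+$ on $[0,1]$ form a profile. In the associated {\sc random price} mechanisms, every type with $u_j(v)\ge\delta$ pays at least as much under $\hat u$ as under $u$. All but at most two prices of $\hat u_j$ are prices of $u_j$ at levels above $\delta$.
\end{lemma}
\begin{proof}
The map $L\mapsto(L-\delta)^+$ is convex, nondecreasing and $1$-Lipschitz, and it vanishes at $0$. It therefore preserves all the properties of a profile. A type with $u_j(v)\ge\delta$ keeps her right derivative and has weakly lower utility, so she pays weakly more. The only other prices that can occur are $1$ and the point at which $\hat u_j$ leaves zero.
\end{proof}

\subsubsection{Proof of Theorem \ref{th:exact}.}\label{sec:infinite}

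\noindent{\bf Part (a).} It suffices to show that an extreme profile has countably many prices. Suppose instead that $\supp\mu_j$ is uncountable. Let $\mathcal L$ be the set of positive levels of its condensation points. Then $\mathcal L$ is nonempty, and every neighborhood of a point of $\mathcal L$ contains uncountably many points of $\mathcal L$.

For a level $L$, let $J(L)$ be the largest set of consecutive indices that contains $j$ and in which every adjacent pair has a constraint binding at $L$. Choose $L^*\in\mathcal L$ to minimize $|J(L^*)|$. Choose an open interval $I\ni L^*$ in which all constraints that are slack at $L^*$ remain slack. Then $J:=J(L^*)$, with the constraints binding at $L^*$, is a block on $I$. For $L\in I\cap\mathcal L$ we have $J(L)\subseteq J$, and so $J(L)=J$ by minimality. Thus all the functions $g_i$, $i\in J$, take the value $L$ at the same point.

Discard the countably many such points at which some $g_i$ is not differentiable. At each remaining point, adjacent functions $g_i$ and $g_{i+1}$ are ordered, touch, and are differentiable. Hence all of them have the same tangent there. Take seven of these points in increasing order, and let $v_0,\dots,v_3$ be the first, third, fifth and seventh. Each of the other three is a rescaled price of $u_j$, so $g_j$ is affine on no $[v_{r-1},v_r]$. This contradicts Lemma \ref{lem:block}.

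\medskip
\noindent{\bf Part (b).} Write $\lambda=\lambda_1$, and fix a summable sequence $(\eta_n)_{n\ge0}$ in $(0,1]$. For even $n$, type $n$ has demand $d_1$ and we set $\kappa_n=\lambda$. For odd $n$, she has demand $d_2$ and we set $\kappa_n=1$. Her value $v_n$ is given by
\begin{equation}\label{eq:chain}
v_0=1,\qquad v_{n+1}=\frac{\kappa_nv_n}{1+\eta_n}.
\end{equation}
Define also
\[
\theta_n:=\frac{\kappa_{n-1}\eta_{n-1}}{1-\lambda+\eta_{n-1}}\in(0,1)\quad(n\ge1),\qquad w_1^*:=d_2,\qquad w^*_{n+1}:=\theta_nw_n^*.
\]
In a given mechanism, let $w_n$ be the expected number of units that type $n$ receives and uses.

\begin{prop}\label{prop:chain}
There are a distribution $G$ on these types and a number $S\le(2+2/\lambda)\prod_n(1+\eta_n)$ such that every IC and IR mechanism with loss at most $\varepsilon\ge0$ satisfies
\[
0\le d_2-w_1\le\frac{S\varepsilon}{v_1},\qquad
|w_{n+1}-\theta_nw_n|\le\frac{2^{n+1}S\varepsilon}{(1-\lambda)v_n}\quad(n\ge1).
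\]
\end{prop}

Take $\varepsilon=0$. Every optimal mechanism then has $w_n=w_n^*$ for all $n\ge1$. The odd-numbered types all have demand $d_2$, and $w_1^*>w_3^*>\dots>0$. So the menu is infinite. \hfill$\blacksquare$

\subsubsection{Proof of Theorem \ref{th:two}.}

\noindent{\bf Lower bound.} Fix $N\ge1$. Apply Proposition \ref{prop:chain} with $\eta_n=1$ for $n\le N$ and $\eta_n=2^{N-n}$ for $n>N$. Then $S=O(2^N)$. For $1\le n\le N$ we have $v_n\ge(\lambda/2)^n$ and $\lambda/2\le\theta_n\le1/(2-\lambda)$.

Since $\theta_n<1$, adding up the errors in Proposition \ref{prop:chain} gives $|w_n-w_n^*|\le\Gamma^N\varepsilon$ for $1\le n\le N$. The bounds on $\theta_n$ show that the numbers $w_1^*,\dots,w_N^*$ and $0$ are at least $\gamma^N$ apart. Here $\Gamma>1$ and $\gamma\in(0,1)$ depend only on $D$. If $\varepsilon\le(\gamma/\Gamma)^N/3$, the $w_n$ with $n\le N$ odd are therefore positive and distinct, and the menu has at least $N/2$ elements. Hence $C_D(\varepsilon)=\Omega(\log(1/\varepsilon))$.

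\medskip
\noindent{\bf Upper bound.} Let $u$ be an optimal extreme profile, and let $s_j(L)$ be the right derivative of $u_j$ at $\varphi_j(L)$. This is nondecreasing in $L$ and equals $d_j$ for large $L$. The next lemma says that many prices force the two constraints to alternate, and that alternation makes the slopes grow geometrically.

\begin{lemma}\label{lem:alt}
Let $m=2$ and let $u$ be extreme.
\begin{enumerate}
\item[(a)] If an open interval $I\subset(0,\infty)$ contains the levels of $15$ prices of some $u_j$, then each of (V) and (D) binds at some level in $I$.
\item[(b)] If (V), (D), (V) bind at levels $L<L'<L''$ respectively, then $s_1(L'')\ge s_1(L)/\lambda$. If (D), (V), (D) do, then $s_2(L'')\ge s_2(L)/\lambda$.
\end{enumerate}
\end{lemma}

Fix $\varepsilon\in(0,1)$ and let $\delta:=\inf\{L>0:\max_js_j(L)\ge\varepsilon/2\}$. There is an index $i$ with $s_i(L)\ge\varepsilon/2$ for all $L>\delta$.

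Suppose that some $u_j$ has $15(2n+1)$ prices at levels above $\delta$. Split them into $2n+1$ consecutive groups of $15$, and enclose the levels of the groups in disjoint open subintervals of $(\delta,\infty)$. By Lemma \ref{lem:alt}(a), we can pick one level from each subinterval so that (V) and (D) bind alternately. We start with (V) if $i=1$ and with (D) if $i=2$. Lemma \ref{lem:alt}(b) then gives $\lambda^{-n}\varepsilon/2\le d_2$. So as $\varepsilon\to0$, each $u_j$ has $O(\log(1/\varepsilon))$ prices at levels above $\delta$.

By Lemma \ref{lem:cut}, the profile $\hat u_j=(u_j-\delta)^+$ has $O(\log(1/\varepsilon))$ prices, and it loses revenue only on types with $u_j(v)<\delta$. The definition of $\delta$ gives $d_j\mu_j\{t:u_j(t)<\delta\}\le\varepsilon/2$. Under $u$, these types with demand $d_j$ therefore contribute at most $(\varepsilon/2)\sup R_j$ to revenue. Selling every unit at one price shows that $\sup R_j\le\OPT$. Hence $\Pi(\hat u)\ge(1-\varepsilon)\OPT$. Since $\OPT\le d_2$, the bound on $C_D$ follows as well. \hfill$\blacksquare$

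\subsubsection{Proof of Theorem \ref{th:three}.}

With three demand levels, the middle one can be tempted by its two neighbors in turn. Unlike the alternation in Lemma \ref{lem:alt}, this can happen many times within a narrow range of values, with slopes that grow only arithmetically.

\begin{prop}\label{prop:star}
Let $m\ge3$. There is a constant $c>0$, depending only on $D$, with the following property. For every even $N\ge2$ there is a distribution $G$ under which every IC and IR mechanism with loss at most $c/N^3$ has a menu of size greater than $N/2$.
\end{prop}

This gives the lower bound. For the upper bound, we replace each $\mu_j$ by a measure with few atoms and the same revenue, and then repair the constraints by mixing with a strictly feasible profile.

Fix $\varepsilon\in(0,1)$, and put $\tau:=\varepsilon/(2d_m)$ and $\Lambda:=\ln(1/\tau)$. Start from an optimal profile $u$ and apply Lemma \ref{lem:cut} with $\delta=u_m(\tau)$. By (V), the new profile $\hat u$ has no price below $\tau$. By (D), we have $u_j(\tau d_m/d_j)\ge\delta$. So a type with $u_j(v)<\delta$ has $v<\tau d_m/d_j$ and was paying less than $\tau d_m$. Hence $\Pi(\hat u)\ge\OPT-\varepsilon/2$.

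Fix an integer $K\ge1$ and an index $j$. Cut $[\tau,1]$ at the points $\tau^{r/K}$, $r=0,\dots,K$, and at no more than $K$ quantiles of $\hat\mu_j$. We can do this so that each open interval $(a,b)$ between consecutive cuts has $\hat\mu_j(a,b)\le1/K$ and $a\ge be^{-\Lambda/K}$.

The theorem of \citet{Richter} states that if $n$ functions are integrable with respect to a finite measure, then some measure with at most $n$ atoms on the same space gives them the same integrals. We use it to replace $\hat\mu_j$ on each $(a,b)$ by at most three atoms, preserving the integrals of $1$, $t$ and $R_j(t)$. The resulting measure has $O(K)$ atoms. Let $\tilde u_j$ be the function that it defines through \eqref{eq:u}. Then $\Pi(\tilde u)=\Pi(\hat u)$. Because mass and mean are preserved, $\tilde u_j=\hat u_j$ outside the open intervals. For $v\in(a,b)$,
\[
|\tilde u_j(v)-\hat u_j(v)|\le\frac{d_j(v-a)}{K}\le\frac{d_m\Lambda}{K^2}\,v .
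\]
So $\tilde u$ violates (V) and (D) at $v$ by at most $2d_m\Lambda v/K^2$.

Now let $u_j^0(v):=v\sqrt{d_1d_j}$ on $[0,1]$. This profile has no prices other than $0$ and $1$. It satisfies (V) and (D) with slack at least $c_0v$, where $c_0>0$ depends only on $D$. Take $K=\lceil2d_m\sqrt{\Lambda/(c_0\varepsilon)}\,\rceil$, so that the violation above is at most $c_0\tau v/2+c_0\tau v/2=c_0\tau v$, and then double $K$, so that it is at most $c_0\tau v/4$. The mixture $(1-\tau)\tilde u+\tau u^0$ is now a profile with $O(K)$ prices. Its revenue is at least $\Pi(\hat u)-\tau d_m\ge\OPT-\varepsilon$. \hfill$\blacksquare$

\section{Concluding Remarks}

Multi-unit pricing occupies a definite place among screening problems. Finite optimal menus need not exist, unlike in the FedEx problem with finitely many deadlines. Uncountable menus are never needed, unlike in the sale of two additive goods. For approximate optimality, the dividing line between short and long menus falls between two and three demand levels.

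Three questions remain. The first is the exponent in Theorem \ref{th:three}, which may depend on the number of demand levels. The second is which smoothness conditions on $G$ restore finite menus, since our lower bounds use distributions with atoms. The third is the size of optimal menus when several buyers compete for a limited supply.

\appendix
\section{Appendix: Omitted Proofs}\label{app}

\subsection{Proof of Proposition \ref{prop:ic}.}

\begin{proof}
(a) Let $U_j(v)$ be the utility of type $(v,d_j)$. A type with value $0$ cares only about the payment, so IC makes $U_j(0)$ independent of $j$. By IR it is nonnegative. Misreports of the value alone give
\[
U_j(v')\ge U_j(v)+(v'-v)q_j(v).
\]
So $U_j$ is convex with subgradient $q_j(v)\in[0,d_j]$ at $v$.

For every $x\ge0$,
\[
\lambda_j\min\{x,d_{j+1}\}\le\min\{x,d_j\}\le\min\{x,d_{j+1}\}.
\]
By the second inequality, type $(v,d_{j+1})$ obtains at least $U_j(v)$ by reporting $(v,d_j)$. This is (V). By the first, type $(v,d_j)$ obtains at least $U_{j+1}(\lambda_jv)$ by reporting $(\lambda_jv,d_{j+1})$. This is (D). Finally, $p(v,d_j)=vq_j(v)-U_j(v)\le vq_j(v)-u_j(v)$.

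(b) The formulas for $q_j$ and $p$ follow from \eqref{eq:u}, and IR holds because $u_j\ge0$. Suppose that type $(v,d_j)$ reports $(v',d_l)$. Her utility is the value of a tangent of $u_l$ at $v'$, evaluated at the point $v\min\{1,d_j/d_l\}$. It is thus at most $u_l(v\min\{1,d_j/d_l\})$. This is at most $u_j(v)$, by repeated use of (V) if $l<j$ and of (D) if $l>j$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:block}.}

\begin{proof}
Let $\ell_r$ be the common tangent at $v_r$. For $j\in J$ and $r=1,2,3$, define
\[
g_j^r(v):=\begin{cases}0&\text{if }v\le v_{r-1},\\ g_j(v)-\ell_{r-1}(v)&\text{if }v_{r-1}\le v\le v_r,\\ \ell_r(v)-\ell_{r-1}(v)&\text{if }v\ge v_r.\end{cases}
\]
Each $g_j^r$ is convex. So is $g_j-\sum_rg_j^r$, which equals $g_j$, $\ell_0$ and $g_j-\ell_3+\ell_0$ on $[0,v_0]$, $[v_0,v_3]$ and $[v_3,\infty)$ respectively.

The affine functions form a two-dimensional space. Hence there is a nonzero $\xi\in[-1,1]^3$, as small as we like, with $\sum_r\xi_r(\ell_r-\ell_{r-1})=0$. Put $h_j:=\sum_r\xi_rg_j^r$. Then $h_j$ vanishes outside $[v_0,v_3]$. The functions $g_j\pm h_j$ are convex, and their second derivatives, as measures, are at most twice that of $g_j$. After undoing the scaling, they therefore have the form \eqref{eq:u} for probability measures on $[0,1]$. We leave $u_j$ unchanged for $j\notin J$.

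We check the constraints. If $j,j+1\in J$, then $h_j-h_{j+1}=\xi_r(g_j-g_{j+1})$ on $[v_{r-1},v_r]$. So the perturbation multiplies $g_j-g_{j+1}$ by $1\pm\xi_r\ge0$, and the chosen constraints are preserved.

Any other constraint involving $J$ is affected only at values $v$ where one of its two sides lies in $[\ell_0(v_0),\ell_3(v_3)]\subset I$. These values form a compact set. The constraint is strict on this set, because equality would mean that it binds at a level in $I$. It therefore survives when $\xi$ is small enough.

Thus $u$ is the midpoint of two profiles. Choose $r$ with $\xi_r\ne0$, and let $g_j$ be the function that is affine on none of the three intervals. On $[v_{r-1},v_r]$, $h_j$ equals $\xi_rg_j$ plus an affine function, so $h_j\ne0$. The two profiles are distinct.
\end{proof}

\subsection{Proof of Proposition \ref{prop:chain}.}

\begin{proof}
Since $\kappa_{n-1}\kappa_n=\lambda$, equation \eqref{eq:chain} gives $v_n/\lambda\le v_{n-2}\le4v_n/\lambda$. In particular $\sum_nv_n<\infty$.

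\medskip\noindent{\bf Slack variables.} Take any IC and IR mechanism, with profile $u$. Let $U_n$ be the utility of type $n$ in this profile, and define
\begin{align*}
A_n&:=U_n-U_{n+1}-\eta_nv_{n+1}w_{n+1}&&(n\ge0),\\
B_n&:=U_{n-2}-U_n-(v_{n-2}-v_n)w_n&&(n\ge2).
\end{align*}
The subgradient inequality gives $B_n\ge0$. For even $n$, (D) gives $U_n\ge u_2(\kappa_nv_n)$. For odd $n$, (V) gives $U_n\ge u_1(\kappa_nv_n)$. As $\kappa_nv_n-v_{n+1}=\eta_nv_{n+1}$, the subgradient inequality at $v_{n+1}$ gives $A_n\ge0$ in both cases. For $n\ge1$ we have
\begin{equation}\label{eq:rec}
A_{n-1}+A_n-B_{n+1}=(v_{n-1}-\kappa_nv_n)(w_{n+1}-\theta_nw_n),
\end{equation}
where $v_{n-1}-\kappa_nv_n=v_n(1-\lambda+\eta_{n-1})/\kappa_{n-1}\ge(1-\lambda)v_n$.

\medskip\noindent{\bf The distribution.} Put $b_1=0$ and $b_n=2^{-n}$ for $n\ge2$. Define masses $\pi_n$ and multipliers $a_n$ recursively by
\begin{gather*}
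a_n:=\pi_0+\dots+\pi_n-b_{n+1}-b_{n+2}\quad(n\ge0),\\
\pi_0:=1,\qquad\pi_1:=1+\eta_0a_0,\qquad
\pi_n:=\eta_{n-1}a_{n-1}+\Big(\frac{v_{n-2}}{v_n}-1\Big)b_n\quad(n\ge2).
\end{gather*}
By induction, $\pi_n>0$ and $a_n\ge1/2$. The partial sums $S_n$ of the masses satisfy $S_1\le(1+\eta_0)S_0+1$ and $S_n\le(1+\eta_{n-1})S_{n-1}+2^{2-n}/\lambda$ for $n\ge2$. So $S:=\sum_n\pi_n$ obeys the stated bound. Let $G$ give probability $\pi_n/S$ to type $n$.

We claim that
\begin{equation}\label{eq:dual2}
\sum_{n\ge0}\pi_n(v_nw_n-U_n)=w_0+v_1w_1-\sum_{n\ge0}a_nA_n-\sum_{n\ge2}b_nB_n .
\end{equation}
All the series involved converge absolutely, because $0\le U_n\le d_2v_n$ and the $a_n$ are bounded. The coefficients of $w_n$ on the two sides agree by the definition of $\pi_n$. The coefficients of $U_n$ agree because $a_0+b_2=\pi_0$ and $a_n-a_{n-1}+b_{n+2}-b_n=\pi_n$ for $n\ge1$. By Proposition \ref{prop:ic}, $S$ times the revenue is at most the left side of \eqref{eq:dual2}, with equality for {\sc random price} mechanisms.

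\medskip\noindent{\bf An optimal mechanism.} Put $w_0^*:=d_1$ and $U_n^*:=\sum_{i\ge n}\eta_iv_{i+1}w_{i+1}^*$. For these numbers every $A_n$ vanishes, and then so does every $B_n$, by \eqref{eq:rec}.

Let $u_1$ interpolate the points $(v_n,U_n^*)$, $n$ even, linearly. Let $u_2$ do the same for odd $n$ and have slope $d_2$ on $[v_1,1]$. Both vanish at $0$. Since $B_n=0$, the relevant slope on $[v_n,v_{n-2}]$ is $w_n^*$. We have $d_2=w_1^*>w_2^*>\cdots$ and $w_2^*=\theta_1d_2<d_1$. So both functions are convex, with slopes in the required ranges.

Since $A_n=0$, the function $u_2-u_1$ vanishes at $v_n$ for every odd $n$. It is concave between consecutive such points, and it is increasing on $[v_1,1]$. Thus (V) holds. Similarly, $u_1(v)-u_2(\lambda v)$ vanishes at $v_n$ for every even $n$, including $v_0=1$, and it is concave between consecutive such points. Thus (D) holds. Setting $u_j=u_2$ on $[0,1]$ for $j>2$ completes a profile.

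The {\sc random price} mechanism of this profile has $w_n=w_n^*$ for all $n$. By \eqref{eq:dual2}, it is optimal and $S\cdot\OPT=d_1+v_1d_2$. Hence any IC and IR mechanism with loss at most $\varepsilon$ satisfies
\[
(d_1-w_0)+v_1(d_2-w_1)+\sum_{n\ge0}a_nA_n+\sum_{n\ge2}b_nB_n\le S\varepsilon .
\]
Every term on the left is nonnegative. This gives the bound on $w_1$. It also gives $A_{n-1}+A_n+B_{n+1}\le2^{n+1}S\varepsilon$, and \eqref{eq:rec} yields the other bound.
\end{proof}

\subsection{Proof of Lemma \ref{lem:alt}.}

\begin{proof}
(a) Suppose that one of the two constraints never binds in $I$. Then $\{1,2\}$ is a block on $I$, with the other constraint chosen. Let $L_1<\dots<L_{15}$ be the levels of the given prices of $u_j$.

Suppose first that, for some $r\in\{0,1,2,3\}$, the chosen constraint binds nowhere in $[L_{4r+1},L_{4r+3}]$. Then $\{j\}$ is a block on a slightly larger open interval. Choose four points, with levels in that interval, that interlace the three prices. Lemma \ref{lem:block} shows that $u$ is not extreme.

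Otherwise the chosen constraint binds at some level in each of the four intervals $[L_{4r+1},L_{4r+3}]$. At each of the four contact points, a tangent of the lower of $g_1,g_2$ is a tangent of both. The prices at levels $L_4$, $L_8$ and $L_{12}$ lie strictly between consecutive contact points, after rescaling. So Lemma \ref{lem:block} applies again. Both cases contradict extremality.

(b) Consider an interval of levels, and let $\sigma_j$ be the slope of the chord of $\varphi_j$ over it. Recall that $\lambda\varphi_1\le\varphi_2\le\varphi_1$.
\begin{itemize}
\item If (D) binds at the upper end, then $\varphi_2-\lambda\varphi_1$ falls to zero, so $\sigma_2\le\lambda\sigma_1$.
\item If (V) binds at the upper end, then $\varphi_1-\varphi_2$ falls to zero, so $\sigma_1\le\sigma_2$.
\end{itemize}
Write $\sigma_j$ for the chord slopes over $[L,L']$ and $\sigma_j'$ for those over $[L',L'']$. By concavity,
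\[
1/s_j(L'')\le\sigma_j'\le\sigma_j\le1/s_j(L).
\]
For the pattern (V), (D), (V) we get $\sigma_1'\le\sigma_2'\le\sigma_2\le\lambda\sigma_1$. For the pattern (D), (V), (D) we get $\sigma_2'\le\lambda\sigma_1'\le\lambda\sigma_1\le\lambda\sigma_2$. The two claims follow.
\end{proof}

\subsection{Proof of Proposition \ref{prop:star}.}

\begin{proof}
Write $\lambda=\lambda_2$, and put $\omega:=1/(3d_3)$ and $\Delta:=\omega/(2N+1)$. For $0\le n\le N$ let
\[
y_n:=1-\omega+2n\Delta,\qquad x_n:=y_n+\Delta ,
\]
so that $x_N=1$. The $n$-th {\it middle} type is $(x_n,d_2)$. The $n$-th {\it outer} type is $(y_n,d_1)$ if $n$ is even and $(\lambda y_n,d_3)$ if $n$ is odd.

\medskip\noindent{\bf Slack variables.} Take any IC and IR mechanism, with profile $u$. Let $U_n$ and $V_n$ be the utilities of the $n$-th middle and outer types in this profile. Put $w_n:=q_2(x_n)$. Put $z_n:=q_1(y_n)$ for even $n$ and $z_n:=\lambda q_3(\lambda y_n)$ for odd $n$. The two types pay at most $x_nw_n-U_n$ and $y_nz_n-V_n$.

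The number $z_n$ is a subgradient at $y_n$ of $u_1(\cdot)$ or of $u_3(\lambda\,\cdot)$, according to the parity of $n$. Both functions lie below $u_2$, by (V) and (D). Hence the following quantities are nonnegative:
\begin{align*}
P_n&:=U_{n+1}-U_n-2\Delta w_n&&(0\le n<N),\\
A_n&:=U_{n+1}-V_n-3\Delta z_n&&(0\le n<N),\\
B_n&:=U_n-V_n-\Delta z_n&&(0\le n\le N),\\
E_n&:=V_{n+2}-V_n-4\Delta z_n&&(0\le n\le N-2).
\end{align*}

\medskip\noindent{\bf The distribution.} We define masses $\pi_n$ for the middle types and $\rho_n$ for the outer types, along with multipliers, working down from $n=N$. Start with $\pi_N:=2N+2$ and $\alpha_{N-1}:=2N$, and put
\[
\pi_n:=\frac{2\Delta\alpha_n}{x_n}\quad(0\le n<N),\qquad \alpha_{n-1}:=\alpha_n+\pi_n-2\quad(1\le n<N).
\]
Put $\beta_0:=\alpha_0+\pi_0$ and $\beta_n:=1$ for $n\ge1$. Next, start with $\rho_N:=1$, $\gamma_{N-1}:=0$ and $\gamma_{N-2}:=2$. For $0\le n<N$ put
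\[
\rho_n:=\frac{\Delta(3+\beta_n+4\gamma_n)}{y_n},\qquad\gamma_{n-2}:=\gamma_n+\rho_n+\beta_n+1 .
\]
All masses are positive. All multipliers other than $\gamma_{N-1}$ are at least $1$; for $\alpha_n$ this holds because it falls by at most $2$ at each step.

Since $x_n,y_n\ge1/2$, we have $\alpha_{n-1}\le(1+4\Delta)\alpha_n$ and $\gamma_{n-2}\le(1+8\Delta)(\gamma_n+\beta_n+1)$. As $N\Delta\le1$, all multipliers are $O(N)$, and $\pi_n,\rho_n=O(1)$ for $n<N$. The total mass $S$ is therefore $O(N)$. Let $G$ be proportional to these masses.

Comparing the coefficients of $U_n$, $V_n$, $w_n$ and $z_n$ shows that
\begin{multline}\label{eq:dual3}
\sum_n\pi_n(x_nw_n-U_n)+\sum_n\rho_n(y_nz_n-V_n)=\pi_Nw_N+(1-2\Delta)z_N\\
-\sum_n\alpha_nP_n-\sum_nA_n-\sum_n\beta_nB_n-\sum_n\gamma_nE_n-\gamma_{-2}V_0-\gamma_{-1}V_1 .
\end{multline}
Here $w_N\le d_2$, and $z_N\le d_1$ because $N$ is even.

\medskip\noindent{\bf An optimal mechanism.} For $0\le n\le N$ let
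\[
\ell_n(v):=\frac{d_1}{2N+1}\Big[(2n+1)(v-y_n)+2\Delta n(n-1)\Big].
\]
The slopes of these lines increase with $n$, and the largest is $d_1$. The lines $\ell_n$ and $\ell_{n+1}$ cross at $x_{n+1}$. The lines $\ell_n$ and $\ell_{n+2}$ cross at $y_{n+2}$. Also, $\ell_0(y_0)=\ell_1(y_1)=0$. For $v\in[0,1]$ define
\[
u_1(v):=\max_{n\text{ even}}\ell_n(v)^+,\qquad u_2(v):=\max_n\ell_n(v)^+,\qquad u_3(v):=\max_{n\text{ odd}}\ell_n(v/\lambda)^+,
\]
and put $u_j:=u_3$ for $j>3$. These functions are convex, vanish at $0$, and have slopes in the required ranges. Clearly $u_1\le u_2$ and $u_3(\lambda v)\le u_2(v)$.

Two constraints remain. The function $u_2$ vanishes on $[0,1-\omega]$, and $\lambda_1\le1-\omega$. So $u_2(\lambda_1v)=0\le u_1(v)$ for $v\le1$. Next, $1-\lambda\ge3\omega$, and $\ell_{N-1}$ has slope at least $d_1/2$. So for $v\in[1-\omega,1]$,
\[
u_3(v)\ge\frac{d_1}{2}\Big(\frac{1-\omega}{\lambda}-1\Big)\ge d_1\omega\ge u_2(v).
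\]
Hence $u$ is a profile.

In its {\sc random price} mechanism, $U_n=\ell_n(x_n)$ and $V_n=\ell_n(y_n)$. Both $z_n$ and, for $n<N$, $w_n$ equal the slope of $\ell_n$. All the slack variables vanish, $V_0=V_1=0$, $w_N=d_2$ and $z_N=d_1$. By \eqref{eq:dual3} this mechanism is optimal. It follows that every IC and IR mechanism with loss at most $\varepsilon$ satisfies
\begin{equation}\label{eq:slack3}
\sum_nA_n+\sum_nB_n+\sum_nE_n+V_0+V_1+\tfrac12(d_1-z_N)\le S\varepsilon .
\end{equation}

\medskip\noindent{\bf Counting outcomes.} For such a mechanism, put $\delta_0:=2z_0$ and $\delta_n:=z_n-z_{n-1}$ for $1\le n\le N$. The definitions of the slack variables give
\begin{align*}
\Delta(\delta_1-\delta_0)&=V_0-V_1+A_0-B_1,\\
\Delta(\delta_{n+2}-\delta_{n+1})&=A_n+A_{n+1}-B_{n+1}-B_{n+2}-E_n\qquad(0\le n\le N-2).
\end{align*}
Each variable appears at most twice on the right. By \eqref{eq:slack3}, any two of the $\delta_n$ therefore differ by at most $2S\varepsilon/\Delta$.

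Since $S=O(N)$ and $1/\Delta=O(N)$, we can choose $c>0$ so that $\varepsilon\le c/N^3$ implies both $2S\varepsilon\le d_1/2$ and $2S\varepsilon/\Delta<d_1/(2N+2)$. Then \eqref{eq:slack3} gives
\[
\tfrac12\delta_0+\delta_1+\dots+\delta_N=z_N\ge d_1/2 .
\]
So some $\delta_n$ is at least $d_1/(2N+2)$, and hence all of them are positive. Thus $0<z_0<z_2<\dots<z_N$. The $N/2+1$ outer types with demand $d_1$ receive distinct non-null outcomes.
\end{proof}

\end{document}
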